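\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cop}{cop}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\KL}{KL}

\title{The weak Meyniel conjecture for metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the game of Cops and Robber on graphs whose edges have arbitrary positive lengths. Extending Meyniel's conjecture, Mohar conjectured that $O(\sqrt n)$ cops suffice on every such metric graph with $n$ vertices. We prove the weak form of this conjecture:
\begin{itemize}
\item Every connected metric graph with $n$ vertices, and every subdivision of a connected $n$-vertex graph, has cop number $O(n^{8/9}\log^4 n)$. For equal lengths, a polynomial saving was recently obtained by Erde and by Geneson. For arbitrary lengths, we are aware only of linear bounds in the literature.
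\item If the underlying graph has $m$ edges, then the cop number is $O(m^{7/8}\log^4 m)$.
\end{itemize}
\end{abstract}

\section{Introduction}

In the game of \emph{Cops and Robber} \cite{aigner84,nowakowski83,quilliot78}, a number of cops and then a robber choose vertices of a connected graph $G$. The two sides move alternately, and in a move each player either crosses an edge or stays put. The \emph{cop number} $\cop(G)$ is the least number of cops who can force one of them to occupy the same vertex as the robber. The central problem in the area is Meyniel's conjecture (see \cite{frankl87}) that $\cop(G)=O(\sqrt n)$ for every connected $n$-vertex graph. Incidence graphs of projective planes show that this would be best possible.

We study the game in which different edges take different amounts of time to cross. It was introduced by Mohar \cite{mohar22}, as a basic case of pursuit on geodesic spaces.

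\begin{definition}[metric graph]
Let $G$ be a finite connected simple graph and let $w\colon E(G)\to(0,\infty)$. The \emph{metric graph} $X=X(G,w)$ is obtained by replacing each edge $e$ with a segment of length $w(e)$, and carries the shortest-path distance. In the game on $X$, the robber chooses all initial positions and a sequence $\tau_1,\tau_2,\ldots>0$ with infinite sum. In round $i$, first the robber and then each cop moves a distance of at most $\tau_i$. We write $\cop(X)$ for the least number of cops who can force one of them to be at the robber's position at the end of some round.
\end{definition}

Mohar denotes this number by $c_0(X)$. He also considers the number $c(X)\le c_0(X)$ of cops needed to come arbitrarily close to the robber, and our results apply to both. Metric graphs are closely tied to subdivisions in the ordinary game:
\begin{itemize}
\item If the lengths are rational, then $\cop(X)$ is within one of the cop number of an associated subdivision of $G$ \cite{mohar22}.
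\item Subdividing all edges equally often increases the cop number by at most one \cite{gavenciak18,joret10}. This relies on the cops and the robber reaching vertices of $G$ at the same time, and says nothing about other subdivisions.
\end{itemize}
The question is thus whether the cop number is governed by the number of places where the robber has a choice, regardless of how far apart they are.

\paragraph{Equal lengths.} Frankl \cite{frankl87} proved the first bound of the form $\cop(G)=o(n)$, and Chiniforooshan \cite{chiniforooshan08} improved it to $O(n/\log n)$. Lu and Peng \cite{lu12}, Scott and Sudakov \cite{scott11}, and Frieze, Krivelevich, and Loh \cite{frieze12} obtained $n/2^{(1-o(1))\sqrt{\log_2 n}}$. The \emph{weak Meyniel conjecture}, which asks for $O(n^{1-\varepsilon})$ with a fixed $\varepsilon>0$, was proved only recently by Erde \cite{erde26}. As reported there, essentially the same bound was found independently by Geneson.

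\begin{theorem}[\cite{erde26}]\label{thm:erde}
Every connected graph with $n$ vertices has cop number $O(n^{3/4}\log n)$.
\end{theorem}

\paragraph{Arbitrary lengths.} Mohar \cite[Conjecture 10]{mohar22} conjectured that every metric graph with $n$ vertices has cop number $O(\sqrt n)$. Much less is known here. Theorem \ref{thm:erde} gives nothing for a subdivision with more than $n^{4/3}$ vertices. A theorem of Bose, Esperet, Hodor, Joret, Micek, and Rambaud \cite[Theorem 2]{bose26} gives $n/2^{(1-o(1))\sqrt{\log_2 n}}$, provided each edge is subdivided $o(\sqrt{\log n})$ times. The bounds in terms of treewidth \cite{joret10} and genus \cite{bowler21} do not depend on the lengths, but they are linear in these parameters. Our main result is a polynomial saving for all lengths.

\begin{theorem}\label{thm:vertices}
Let $G$ be a connected graph with $n\ge2$ vertices. Then every metric graph $X(G,w)$, and every subdivision of $G$, has cop number
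$$
O\big(n^{8/9}\log^4 n\big).
$$
\end{theorem}

The implied constant is absolute. Theorem \ref{thm:vertices} establishes the weak Meyniel conjecture for metric graphs. It falls short of the exponent $1/2$ in Mohar's conjecture, which remains open. For sparse graphs the same proof gives a better exponent.

\begin{theorem}\label{thm:edges}
Let $G$ be a connected graph with $m\ge2$ edges. Then every metric graph $X(G,w)$, and every subdivision of $G$, has cop number
$$
O\big(m^{7/8}\log^4 m\big).
$$
\end{theorem}

Let us indicate where the difficulty lies. The proof of Theorem \ref{thm:erde} first reduces the diameter by guarding long shortest paths. It then eliminates, a fraction at a time, all walks the robber can make in a period somewhat longer than the diameter. In a metric graph the lengths may spread over any number of scales. A long shortest path need not contain many vertices, and the robber may make arbitrarily many decisions while a cop crosses a single edge.

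Our main new tool is a way of forcing the robber to move on a single scale. If he passes vertices frequently along an almost shortest route, he is caught by cops placed in advance. If he does so along a wasteful route, he is overtaken by cops who follow him. Otherwise he is in the middle of a long edge most of the time, and we can adapt Erde's argument.

\paragraph{Structure.} In Section \ref{sec:walks} we reduce the problem to catching a robber who never turns back, and we restrict the walks available to him. The key statement there is Lemma \ref{lemma:allowed}. In Section \ref{sec:catch} we first show how to intercept a robber who rarely passes a vertex, and then prove Theorems \ref{thm:vertices} and \ref{thm:edges}. The appendix contains the proof of an entropy lemma. Throughout, $L=\lceil\log_2 n\rceil$, entropies use the natural logarithm, and all implied constants are absolute.

\section{Properties of walks in metric graphs}\label{sec:walks}

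Fix $X=X(G,w)$ and let $V=V(G)$. An \emph{arc} is an edge directed from its \emph{tail} to its \emph{head}. Walks and paths are directed, and they begin and end in $V$. We write $|W|$ for the length of a walk $W$. If $W$ goes from $x$ to $y$, its \emph{defect} is
$$
\df(W)=|W|-\dist(x,y).
$$
By the triangle inequality, any non-overlapping subwalks $W_1,\ldots,W_k$ of $W$ satisfy
\begin{equation}\label{eq:defect}
\df(W_1)+\dots+\df(W_k)\le\df(W).
\end{equation}

A \emph{runner} moves through $X$ in continuous time at unit speed and never turns back. That is, he does not reverse inside an edge and does not leave a vertex along the edge by which he arrived. We denote his position at time $u$ by $R(u)$. A strategy against the runner prescribes the positions of the cops at time $u$ as a function of $R|_{[0,u]}$, in such a way that every cop moves with speed at most $1$. We say that $k$ cops \emph{catch the runner} if, for all initial positions, they have a strategy under which every runner who runs forever meets a cop. Nothing is required if he gets stuck at a vertex of degree $1$.

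The use of one extra cop to stop the robber from hesitating is standard (e.g.\ see \cite{gavenciak18}). We need it in the following form.

\begin{lemma}\label{lemma:runner}
If $k$ cops catch the runner on $X$, then $\cop(X)\le k+1$. If moreover $w$ is integer-valued, then $\cop(G')\le k+1$, where $G'$ is obtained from $G$ by replacing each edge $e$ with a path of $w(e)$ edges.
\end{lemma}
\begin{proof}
Consider runners who start at the robber's initial position. Their trajectories, stopped at finite times, are the points of a rooted metric tree $\mathcal T$, the universal cover of $X$. We may take the robber to move along a shortest path in each round. His movement then has a lift to $\mathcal T$ which starts at the root and moves by at most $\tau_i$ in round $i$.

A strategy against the runner assigns to each cop a map $\mathcal T\to X$. This map is $1$-Lipschitz along paths from the root, and therefore $1$-Lipschitz. We can assume that a cop who meets the runner moves together with him afterwards. Let the first $k$ cops always move to the images of the lift; these moves are legal. The points of $\mathcal T$ at which none of them is at the robber's position form a subtree containing the root (or are absent altogether), and this subtree has no infinite ray. By K\H{o}nig's lemma it is bounded.

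The last cop walks to the robber's initial position and then plays in $\mathcal T$, starting at the root. In round $i$ he moves a distance $\tau_i$ towards the lift, or onto it if he can. Suppose he lies between the root and the lift before the robber's move. If this is no longer so after the move, then the lift has passed through his position and is within his reach. Hence, as long as the robber is free, the distance of this cop from the root grows by $\tau_i$ in round $i$. This cannot continue forever in a bounded subtree.

For $G'$, take all $\tau_i=1$ and let each real cop stay on a vertex of $G'$ within distance $1/2$ of his counterpart in $X$. After the counterpart moves, their distance is at most $3/2$. If it exceeds $1/2$, one step in the direction of the counterpart brings it down to at most $1/2$. When the counterpart is on the robber's vertex, so is the real cop.
\end{proof}

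In particular, placing a cop on each vertex shows that $n+1$ cops always suffice. From now on we assume that $n$ is sufficiently large.

The next lemma extends the observation of Aigner and Fromme \cite{aigner84} that one cop can guard a shortest path. On a path with positive defect the cops need some advance notice, and a runner on a long arc provides it.

\begin{lemma}\label{lemma:guard}
Let $P$ be a path with defect $D$. After a finite time, two cops can ensure that the runner is caught whenever he traverses an arc of length at least $D$ whose head lies on $P$.
\end{lemma}
\begin{proof}
Let $p\colon[0,|P|]\to X$ parametrise $P$ by length, and set $f(y)=\dist(p(0),y)$. Then $z-D\le f(p(z))\le z$ for every $z$. The two cops occupy the points
$$
p\big(\min\{f(R(u)),|P|\}\big)\quad\text{and}\quad p\big(\min\{f(R(u))+D,|P|\}\big).
$$
Both points move along $P$ with speed at most $1$. A cop reaches his point by walking along $P$ from $p(0)$, and can then stay with it.

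Suppose the runner traverses an arc of length at least $D$ with head $p(z)$. At the moment when he has distance $D$ left to go, we have $z-2D\le f(R(u))\le z+D$. Therefore one of the two cops is within distance $D$ of $p(z)$. He walks there, arrives no later than the runner, and waits.
\end{proof}

Removing shortest paths with many vertices goes back to Frankl \cite{frankl87}. The following lemma does the same for almost shortest paths, on all scales at once. Its first step, a random set hitting the nearest neighbours of every vertex, is familiar from distance oracles \cite{thorup05}.

\begin{lemma}\label{lemma:allowed}
For every integer $1\le K<n$ there is a set $A$ of arcs such that:
\begin{enumerate}[(1)]
\item $|A|\le Kn$,
\item \label{prop:paths} every path $P$ with all arcs in $A$ has fewer than $K$ arcs of length at least $\df(P)$, and
\item after a finite time, $O(nL/K)$ cops can ensure that the runner is caught whenever he traverses an arc outside $A$.
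\end{enumerate}
\end{lemma}
\begin{proof}
Start with $A$ being the set of all arcs. For each vertex $x$ of degree greater than $K$, fix $K$ shortest edges at $x$ and let $N_x$ be the set of their other ends. A sample of $\lceil (n/K)\ln n\rceil$ independent uniformly random vertices misses $N_x$ with probability less than $1/n$. Thus some set $Q$ of at most this size meets every $N_x$. Place a cop on each vertex of $Q$. For each such $x$, remove from $A$ the arcs into $x$ whose tail is not in $N_x$. If the runner enters one of them, a cop in $Q\cap N_x$ reaches $x$ no later than he does. Now $|A|\le Kn$.

Next, repeat the following:
\begin{itemize}
\item If \ref{prop:paths} holds, then terminate.
\item Otherwise, among the paths which violate it choose a path $P$ with the smallest defect $D$. Mark the heads of $K$ arcs of $P$ of length at least $D$. Assign two cops to $P$ as in Lemma \ref{lemma:guard}, and remove from $A$ every arc of length at least $D$ whose head lies on $P$.
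\end{itemize}
As $A$ only shrinks, the successive values of $D$ do not decrease. Once a vertex is marked, all arcs of $A$ entering it are shorter than the current $D$, so it is never marked again. Each iteration marks $K$ distinct vertices. Hence there are at most $n/K$ iterations, which use at most $2n/K$ cops.
\end{proof}

The point of property \ref{prop:paths} is that a walk in $A$ can pass vertices frequently only by wasting time.

\begin{lemma}\label{lemma:few}
Let $A$ be as in Lemma \ref{lemma:allowed}, let $W$ be a walk with all arcs in $A$ and $\df(W)\le D$, and let $\lambda>0$. If $W$ is traversed at unit speed, then the times at which it is at a vertex can be covered by at most
$$
5K+4KLD/\lambda
$$
closed intervals of length $\lambda$.
\end{lemma}
\begin{proof}
Erase closed subwalks of $W$ until a path $P$ with the same ends remains. Then $\df(P)\le D$ and $|W|-|P|\le D$.

For $z>0$, let $k(z)$ be the number of arcs of $P$ of length at least $z$. The path $P$ contains $\lfloor k(z)/K\rfloor$ non-overlapping subpaths with $K$ such arcs each. By \ref{prop:paths}, each of them has defect greater than $z$. From \eqref{eq:defect} we get
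$$
k(z)\le K(1+D/z).
$$
The arcs of $P$ shorter than $\lambda2^{-L}\le\lambda/n$ have total length at most $\lambda$. Therefore the arcs of $P$ shorter than $\lambda$ have total length at most
$$
\lambda+\sum_{i=1}^{L}\lambda2^{1-i}\,k(\lambda2^{-i})\le\lambda+2K\lambda+2KLD.
$$

From the time interval of $W$, delete the $k(\lambda)$ open intervals which correspond to the arcs of $P$ of length at least $\lambda$. What remains contains all times at which $W$ is at a vertex. It consists of $k(\lambda)+1$ closed intervals of total length at most $D+\lambda+2K\lambda+2KLD$. The number of intervals of length $\lambda$ needed to cover them is at most
$$
K(1+D/\lambda)+1+\frac{D+\lambda+2K\lambda+2KLD}{\lambda}\le5K+4KLD/\lambda.
$$
\end{proof}

\section{Catching the runner}\label{sec:catch}

Fix an integer $1\le K<n$ and a set $A$ given by Lemma \ref{lemma:allowed}, and let
$$
T=K^2L^4.
$$

\subsection{Regular runners}

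In this subsection we assume that the runner is at a vertex at time $0$. Given $t>0$ and $c\in V$, we call him \emph{$(t,c)$-regular} if the following holds:
\begin{enumerate}[(R1)]
\item \label{reg:arcs} every arc he uses during $[0,t]$ belongs to $A$,
\item \label{reg:few} the times in $[t/2,t]$ at which he is at a vertex can be covered by $17T/L$ closed intervals of length $t/(2T)$, and
\item \label{reg:end} $\dist(R(t),V)\le t/L$ and $\dist(R(t),c)\le3t/L$.
\end{enumerate}

\begin{lemma}\label{lemma:intercept}
Let $t>0$ and $c\in V$. A team of $O(TL^2\sqrt{|A|})$ cops, all at $c$ at time $t/2$, has a strategy which catches every $(t,c)$-regular runner. Against any other runner who runs forever, the team either catches him or is back at $c$ by time $3t/2$.
\end{lemma}

The proof follows the strategy of Erde \cite{erde26}. A cop guesses a future position of a random robber and walks backwards along a continually updated guess of his route. An averaging argument finds a good time to start, and repetition then eliminates all routes. Two new issues arise in a metric graph: the number of possible positions is unbounded, and an approximate guess is not a capture. We deal with the first by replacing the runner with a slightly faster `ghost', and with the second by using \ref{reg:few}.

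The following is the prediction lemma of \cite[Section 3]{erde26}, in the form we need. We include its proof in Appendix \ref{app:predict}.

\begin{lemma}\label{lemma:predict}
Let $Y$ be a random variable with finitely many values, let $Z_0,\ldots,Z_k$ be functions of $Y$, and let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_{k+1}=\sigma(Y)$ be $\sigma$-algebras. Using fresh randomness, draw $Z_0'$ from the law of $Z_0$ given $\mathcal F_0$. For $i\ge1$, having drawn $Z_{i-1}'=z$, draw $Z_i'$ from the law of $Z_i$ given $\mathcal F_i$ and $Z_{i-1}=z$. If this condition has probability zero, set $Z_i'=\bot$. Then $\pi=\Pr[Z_k'=Z_k\mid Y]$ satisfies
$$
\mathbb E\big[\ln(1/\pi)\big]\le\sum_{i=0}^{k}\big(H(Z_i\mid\mathcal F_i)-H(Z_i\mid\mathcal F_{i+1})\big).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:intercept}]
We can assume $A\neq\emptyset$. Suppose the runner enters an arc $a$ of length $s$ at time $r$. Let $r'$ be the smallest multiple of $s/L^2$ with $r'\ge r$. At any time $u\in(r,r+s]$, his \emph{record} is the pair $(a,r')$, and the \emph{ghost} is the point of $a$ whose distance from the tail along $a$ is
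$$
\min\big\{s,\ (1+1/L)\max\{0,u-r'\}\big\}.
$$
The position of the ghost is determined by $u$ and the record. It has the following properties.
\begin{enumerate}[(G1)]
\item \label{ghost:ahead} If $u\ge r'+s/L$, then the ghost is not behind the runner on $a$. Indeed, in this case $(1+1/L)(u-r')\ge u-r'+s/L^2\ge u-r$.
\item \label{ghost:speed} The ghost moves continuously, with speed at most $1+1/L$. This is because, by \ref{ghost:ahead}, it is at the head of $a$ when the runner gets there.
\item \label{ghost:near} The ghost is within distance $\dist(R(u),V)=\min\{u-r,\,r+s-u\}$ of the runner. If it is ahead, then it is ahead by at most $(u-r)/L$ and at most $r+s-u$. If it is behind, then it is behind by at most $u-r<2s/L\le s/2$.
\end{enumerate}
At a given time $u$, an arc $a$ allows at most $L^2+1$ values of $r'$. Hence a runner satisfying \ref{reg:arcs} has at most
$$
N=|A|(L^2+1)
$$
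possible records at that time. Note that $N\ge L^2$ and $\ln N=O(L)$.

Set $\lambda=t/(2T)$ and $u_b=t/2+b\lambda$, and let $S_b$ be the record at time $u_b$. We call $(S_0,\ldots,S_T)$ the \emph{itinerary} of the runner. Let $\mathcal I$ be the set of itineraries of $(t,c)$-regular runners, so that $|\mathcal I|\le N^{T+1}$. An index $b\ge4$ is \emph{good} if $S_b=S_{b-4}$ and $u_b\ge r'+s/L$, where $r'$ and $s$ refer to the record $S_b$. Otherwise it is \emph{bad}. This depends only on the itinerary.

\begin{claim}\label{claim:bad}
Every itinerary in $\mathcal I$ has at most $140T/L$ bad indices.
\end{claim}
\begin{proof}
Fix a regular runner with this itinerary. By \ref{reg:few}, there are at most $6\cdot17T/L$ indices $b$ such that he is at a vertex at some time in $[u_{b-4},u_b]$. For any other bad index $b$, the interval $[u_{b-1},u_b]$ lies in the \emph{initial period} $(r,r+2s/L)$ of the traversal of some arc.

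Let us bound the total length of the initial periods within $[t/2,t]$. The traversals with $s<4t$ which meet $[t/2,t]$ have total length at most $t/2+8t$, so they contribute at most $17t/L$. If the initial period of a traversal with $s\ge4t$ meets $[t/2,t]$, then $t-r<t/2+2s/L<s/2$. The runner is then still in the first half of this arc at time $t$, and \ref{reg:end} gives $t-r\le t/L$. There is at most one such traversal. The total is therefore at most $18t/L=36T\lambda/L$, which accounts for at most $36T/L$ further indices.
\end{proof}

\begin{claim}\label{claim:one}
For every non-empty $\mathcal I'\subseteq\mathcal I$, there are a deterministic strategy for one cop and a set of $\Omega(|\mathcal I'|/\sqrt N)$ itineraries in $\mathcal I'$ such that every runner with one of these itineraries is caught.
\end{claim}
\begin{proof}
Let $Y=(S_0,\ldots,S_T)$ be uniformly distributed on $\mathcal I'$. Set $d=8T/L$, $d_0=0$, and $d_i=d+\lfloor(i-1)(1+1/L)\rfloor$ for $i\ge1$. For each $j\in\{0,\ldots,T-d-3\}$ we define a randomised strategy which starts at time $u_j$. Let
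$$
k=k(j)=\left\lfloor\frac{T-d-j}{2+1/L}\right\rfloor\quad\text{and}\quad b=b(j)=T-k.
$$
Then $1\le k\le T/2$, and each value of $b$ arises from at most three values of $j$. The definition of $k$ also gives
\begin{equation}\label{eq:timing}
j+d+k(1+1/L)\le b\quad\text{and}\quad j+d_k\ge b-4.
\end{equation}
For the second inequality, note that the integer $b-j-d_k$ is smaller than $(T-d-j)-k(2+1/L)+2+1/L<4+2/L$.

The cop draws $Z_0',\ldots,Z_k'$ as in Lemma \ref{lemma:predict}, with
$$
Z_i=S_{T-i}\quad\text{and}\quad\mathcal F_i=\sigma(S_0,\ldots,S_{j+d_i})\qquad(0\le i\le k).
$$
Let $y_i$ be the position of the ghost at time $u_{T-i}$ according to the record $Z_i'$. By \ref{reg:end} and \ref{ghost:near} we have $\dist(c,y_0)\le4t/L=d\lambda$. Unless $Z_i'=\bot$, the records $Z_i'$ and $Z_{i-1}'$ occur together in some itinerary, so \ref{ghost:speed} gives $\dist(y_{i-1},y_i)\le(1+1/L)\lambda$.

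At time $u_j$ the cop draws $Z_0'$ and sets off for $y_0$. For $i\ge1$, at time $u_j+(d+(i-1)(1+1/L))\lambda$ he draws $Z_i'$ and sets off from $y_{i-1}$ for $y_i$. This is not earlier than $u_{j+d_i}$, so he has seen the records he needs. By \eqref{eq:timing} he reaches $y_k$ by time $u_b$. If at time $u_b$ he is on the runner's arc and not behind the runner, he stays there and the runner walks into him. Otherwise he returns to $c$. He also returns as soon as he draws $\bot$ or sees records inconsistent with $\mathcal I'$. By \ref{ghost:ahead}, the runner is caught whenever $b$ is good and $Z_k'=S_b$.

It remains to choose $j$. Write $h(i,b')=H(S_{b'}\mid S_0,\ldots,S_i)$, with $h(i,b')=0$ for all $i\ge b'$. This is non-increasing in $i$ and lies in $[0,\ln N]$. Lemma \ref{lemma:predict} gives $\mathbb E[\ln(1/\pi)]\le E(j)$, where
$$
E(j)=\sum_{i=0}^{k-1}\Big(h(j+d_i,T-i)-h(j+d_{i+1},T-i)\Big)+h(j+d_k,b).
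$$
For fixed $i$, the $i$-th summand is non-negative and its sum over all $j\ge0$ telescopes to at most $(d_{i+1}-d_i)\ln N$. The contribution of these summands to $\sum_jE(j)$ is thus at most
$$
d_{\lfloor T/2\rfloor}\ln N\le\big(T/2+O(T/L)\big)\ln N.
$$
Let $\beta(j)$ be the probability that $b(j)$ is bad. By \eqref{eq:timing}, the last term of $E(j)$ satisfies
$$
h(j+d_k,b)\le H(S_b\mid S_{b-4})\le\ln2+\beta(j)\ln N.
$$
By Claim \ref{claim:bad} we have $\sum_j\beta(j)=O(T/L)$. There are $T-O(T/L)$ values of $j$, and $\ln N=O(L)$. Therefore, for some $j$ and an absolute constant $C$,
\begin{equation}\label{eq:cheap}
E(j)+2\beta(j)\ln N\le\tfrac12\ln N+C.
\end{equation}

Fix this $j$ and write $\beta=\beta(j)$. As $N$ is large, \eqref{eq:cheap} implies $\beta\le1/2$. Since $\ln(1/\pi)\ge0$, it also implies
$$
\mathbb E\big[\ln(1/\pi)\mid b\text{ is good}\big]\le\frac{(1/2-2\beta)\ln N+C}{1-\beta}\le\tfrac12\ln N+2C.
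$$
By Jensen's inequality, the probability that $b$ is good and $Z_k'=S_b$ is at least $e^{-2C}/(2\sqrt N)$. The cop's random choices can be generated from a seed independent of $Y$. Fixing a suitable seed proves the claim.
\end{proof}

Apply Claim \ref{claim:one} repeatedly, each time with a new cop and the set of itineraries not yet dealt with. No itinerary remains after
$$
O\big(\sqrt N\,(T+1)\ln N\big)=O\big(TL^2\sqrt{|A|}\big)
$$
applications. Finally, a cop who returns to $c$ has left it no earlier than $t/2$ and turns back no later than $t$, so he is at $c$ by time $3t/2$.
\end{proof}

\subsection{Forcing regularity}

We now make the runner $(t,c)$-regular for some $t$ and one of at most $K$ vertices $c$. We have no control over the scale $t$, so the cops try all scales in increasing order.

\begin{lemma}\label{lemma:main}
The runner can be caught by $O\big(L^2n/K+K^3L^7\sqrt{|A|}\big)$ cops.
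\end{lemma}
\begin{proof}
Let $q=\lceil n/K\rceil\ge2$. Go through the $q$-element subsets of $V$ in order of non-decreasing diameter, and select a set whenever it is disjoint from all previously selected ones. At most $K$ sets are selected. Choose a vertex in each, and call these vertices \emph{centres}. Every $q$-element set meets a selected set of no larger diameter. Hence:
\begin{equation}\label{eq:centre}
\text{if at least $q$ vertices are within distance $r$ of $y\in X$, then some centre is within $3r$ of $y$.}
\end{equation}

We use three kinds of cops:
\begin{itemize}
\item the $O(nL/K)$ cops from Lemma \ref{lemma:allowed},
\item $p=2L^2$ \emph{packs} of $q$ cops each, and
\item at each centre, $2L$ \emph{teams} of the size given by Lemma \ref{lemma:intercept}.
\end{itemize}
Their total number is as claimed. We describe their strategy and suppose, towards a contradiction, that some runner runs forever without being caught. After a finite time he uses only arcs in $A$.

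The packs first walk to the runner's starting point and then retrace his route at unit speed. We say that a pack has \emph{lag} $\ell$ if it is at $R(u-\ell)$ at time $u$. Since the runner is never caught, lags are positive.

The rest of the strategy is divided into \emph{attempts}. An attempt begins at a moment when the cops from Lemma \ref{lemma:allowed} are in place, the teams are at their centres, all packs have a common lag $\ell$, and the runner is at a vertex. Reset the clock to $0$ at this moment. Let $t_0$ be the smallest edge length and let $t_j=(1+1/L)^jt_0$. \emph{Epoch} $j$ is the interval $[t_j,t_{j+1}]$, which has length $t_j/L$. It is \emph{early} if $t_j<KL^3\ell$, and \emph{late} otherwise.

Let $J$ be the first index such that at least $q$ vertices are within distance $t_J/L$ of $R(t_J)$. It exists because $X$ is bounded, and at time $t_j$ the cops know whether $j<J$. As $q\ge2$, we have $t_J\ge Lt_0/2\ge2t_0$. During an attempt the cops obey the following rules.
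\begin{enumerate}[(S1)]
\item \label{rule:teams} For every $j$ and every centre $c$, team number $j \bmod 2L$ at $c$ plays the strategy of Lemma \ref{lemma:intercept} for $(t_j,c)$. This occupies it during $[t_j/2,3t_j/2]$. Since $t_{j+2L}\ge4t_j$, it is back in time for its next turn.

\item \label{rule:abort} Suppose that, no later than the start of the first late epoch, the runner completes a walk $W$ begun during this attempt, with $|W|\le\ell$ and $\df(W)>0$. Then the attempt is abandoned. The packs have not yet gone past the beginning of $W$. They replace $W$ with a shortest path between its ends, which reduces their lag to $\ell-\df(W)$. The teams return to their centres, and a new attempt begins as soon as possible.

\item \label{rule:packs} For every late epoch $j<J$, pack number $j\bmod p$ makes a detour when, retracing the route, it reaches the point $R(t_j)$. There are fewer than $q$ vertices within distance $t_j/L$ of this point, and one cop goes to each of them along a shortest path. These cops wait until time $t_j/L$ has passed since the beginning of the detour, and then return. After a total time of $2t_j/L$ the pack continues along the route, with its lag increased by this amount.
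\end{enumerate}
An abandoned attempt ends before any detour has begun, so it strictly decreases the common lag. Each decrease is the defect of a walk no longer than the very first lag, and there are only finitely many such walks. Thus only finitely many attempts are abandoned. From now on we consider the attempt which is never abandoned.

\begin{claim}\label{claim:late}
If $j<J$ is a late epoch, then every walk traversed by the runner within this epoch has defect at most $2t_j/(KL^3)$.
\end{claim}
\begin{proof}
Let $\ell_j$ be the lag of pack number $j\bmod p$ when it begins its detour for epoch $j$. Its previous detours, if any, belong to epochs with index at most $j-p$. These epochs have total length at most $(1+1/L)^{1-p}t_j\le2t_j/n^2$. As epoch $j$ is late,
$$
\ell_j\le\ell+\frac{4t_j}{n^2}\le\frac{2t_j}{KL^3}.
$$

Suppose the runner is at a vertex $x$ at a time $u\in[t_j,t_{j+1}]$. A cop of this pack is at $x$ from time $t_j+\ell_j+\dist(R(t_j),x)$ until time $t_{j+1}+\ell_j$. Since the runner is not caught,
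$$
u-t_j<\ell_j+\dist(R(t_j),x).
$$
If he was at a vertex $x'$ at a time $u'\in[t_j,u]$, then $\dist(R(t_j),x)\le u'-t_j+\dist(x',x)$. Hence $u-u'-\dist(x',x)<\ell_j$, as required.
\end{proof}

\begin{claim}\label{claim:regular}
The runner is $(t_J,c)$-regular for some centre $c$.
\end{claim}
\begin{proof}
Write $t=t_J$ and $\lambda=t/(2T)$. We already know that \ref{reg:arcs} holds. By \eqref{eq:centre} and the definition of $J$, there is a centre $c$ for which \ref{reg:end} holds.

As $t\ge2t_0$ and $(1+1/L)^L\ge2$, the interval $[t/2,t]$ is covered by at most $L$ epochs $j<J$. To verify \ref{reg:few}, it suffices to cover the visits to vertices in each of them by $17K^2L^2=17T/L^2$ intervals of length $\lambda$.
\begin{itemize}
\item If epoch $j$ is early, then it has length less than $KL^2\ell$. Split it into $KL^2$ parts of length at most $\ell$. Rule \ref{rule:abort} was never invoked, so in each part the walk from the first visited vertex to the last has defect $0$. By Lemma \ref{lemma:few}, we need at most $5K\cdot KL^2$ intervals in total.
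\item If epoch $j$ is late, apply Lemma \ref{lemma:few} to the walk from the first vertex visited in this epoch to the last. By Claim \ref{claim:late}, the number of intervals needed is at most
$$
5K+4KL\cdot\frac{2t}{KL^3}\cdot\frac{2T}{t}=5K+16K^2L^2\le17K^2L^2.
$$
\end{itemize}
This proves the claim.
\end{proof}

By Claim \ref{claim:regular} and Lemma \ref{lemma:intercept}, the team which plays for $(t_J,c)$ under rule \ref{rule:teams} catches the runner. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:vertices} and \ref{thm:edges}]
By Lemma \ref{lemma:runner}, it suffices to bound the number of cops needed to catch the runner on $X(G,w)$, for arbitrary $w$. For Theorem \ref{thm:vertices}, take $K=\lceil n^{1/9}/L\rceil$. As $|A|\le Kn$, Lemma \ref{lemma:main} gives
$$
O\big(L^2n/K+K^{7/2}L^7\sqrt n\big)=O\big(n^{8/9}L^{4}\big).
$$
For Theorem \ref{thm:edges}, take $K=\lceil m^{1/8}/L\rceil$. As $|A|\le2m$ and $n\le m+1$, it gives
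$$
O\big(L^2m/K+K^3L^7\sqrt m\big)=O\big(m^{7/8}\log^4m\big).
$$
\end{proof}

\appendix

\section{Proof of the prediction lemma}\label{app:predict}

For probability distributions $\mu$ and $\nu$ on a finite set, let $\KL(\mu\,\|\,\nu)=\sum_z\mu(z)\ln(\mu(z)/\nu(z))$. We use the data processing inequality (see \cite{cover06}): applying the same Markov kernel to $\mu$ and $\nu$ does not increase $\KL(\mu\,\|\,\nu)$. The argument is that of Erde \cite{erde26}.

\begin{proof}[Proof of Lemma \ref{lemma:predict}]
Let $\nu_i$ be the law of $Z_i'$ given $Y$. By construction it is $\mathcal F_i$-measurable. Let $\mu_i$ and $\mu_i^+$ be the laws of $Z_i$ given $\mathcal F_i$ and $\mathcal F_{i+1}$, respectively. Then
\begin{align*}
\mathbb E\,\KL(\mu_i\,\|\,\nu_i)&=\mathbb E[-\ln\nu_i(Z_i)]-H(Z_i\mid\mathcal F_i),\\
\mathbb E\,\KL(\mu_i^+\,\|\,\nu_i)&=\mathbb E[-\ln\nu_i(Z_i)]-H(Z_i\mid\mathcal F_{i+1}),
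\end{align*}
and so
\begin{equation}\label{eq:step}
\mathbb E\,\KL(\mu_i^+\,\|\,\nu_i)=\mathbb E\,\KL(\mu_i\,\|\,\nu_i)+H(Z_i\mid\mathcal F_i)-H(Z_i\mid\mathcal F_{i+1}).
\end{equation}
For $i<k$, the kernel used to draw $Z_{i+1}'$ from $Z_i'$ maps $\nu_i$ to $\nu_{i+1}$ and $\mu_i^+$ to $\mu_{i+1}$. Therefore
$$
\KL(\mu_{i+1}\,\|\,\nu_{i+1})\le\KL(\mu_i^+\,\|\,\nu_i).
$$
We have $\mu_0=\nu_0$. Moreover $\mu_k^+$ is the point mass at $Z_k$, so $\KL(\mu_k^+\,\|\,\nu_k)=\ln(1/\pi)$. The lemma follows by applying \eqref{eq:step} for $i=0,\ldots,k$ in turn.
\end{proof}

\end{document}
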